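\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\title{The Witten top Chern class via projective completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ke}{\operatorname{Ke}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
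\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\wt}{\widetilde}
\newcommand{\MSbar}{\overline{\mathscr S}_{g,n}(r,\boldsymbol k)}

\begin{document}

\begin{abstract}
The Witten top Chern class was constructed by Polishchuk and Vaintrob
from the localized Chern character of a $2$-periodic complex on a vector
bundle. Chiodo constructed it in $K$-theory and proved that the two
classes agree. We give a short proof of his theorem. After one
modification at infinity, the $2$-periodic complex extends to the
projective completion of the bundle and stays exact off the zero
section. The direct image of the extension is Chiodo's class, term by
term. The theorem is then the Riemann--Roch formula for a projective
bundle. The base may be singular.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Witten's class.}
Witten's conjecture on higher spin curves \cite{Wi} links the
Gelfand--Diki\u\i\ hierarchies to integrals over the moduli stack
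$\MSbar$ of stable $r$-spin curves, constructed by Jarvis \cite{Ja}.
Let $\pi$ be the universal curve and $\mathscr L$ the universal $r$th
root. Where $\mathscr L$ has no sections on the fibres of $\pi$, the
sheaf $R^1\pi_*\mathscr L$ is a vector bundle, and the integrals involve
its top Chern class. In general one has only a complex $E^0\to E^1$
representing $R\pi_*\mathscr L$ and a form
$b\colon\Sym^{r-1}E^0\otimes E^1\to\OO$. The \emph{Witten top Chern
class} has to be extracted from these data.

\subsection{The class of Polishchuk and Vaintrob.}
Let $X$ be the base and $p\colon\EE^0\to X$ the total space of $E^0$.
In \cite{PV}, the pair $(E^\bullet,b)$ is turned into a $2$-periodic
complex $S$ on $\EE^0$, exact off the zero section. Its localized Chern
character gives
\begin{equation}\label{cpv}
c_{PV}(E^\bullet,b)=\td(E^1)\cdot\ch^{\EE^0}_X(S)\cdot[p]
\ \in A^*(X)_\QQ .
\end{equation}

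\subsection{Chiodo's theorem.}
Let $(F_\bullet,a)$ be the dual of $(E^\bullet,b)$. Chiodo \cite{Ch}
splits $\Sym F_0\otimes\Lambda F_1$ into $r$ complexes $K_i^\bullet$ of
vector bundles on $X$, in general unbounded above. He proves the
following.
\begin{enumerate}
\item In high degree the $K_i^\bullet$ are exact, with locally free
images. Their truncations therefore define a class
$\ke(F_\bullet,a)\in K_0(X)$.
\item This class is invariant under quasiisomorphisms of $F_\bullet$ and
homotopies of $a$.
\item It lifts the class $[p_*H^+(S)]-[p_*H^-(S)]$, and
\begin{equation}\label{cw}
\ctop(E^\bullet,b):=\ch(\ke(F_\bullet,a))\,\frac{\td(E^1)}{\td(E^0)}
\end{equation}
equals $c_{PV}(E^\bullet,b)$. Hence the class $c_W$ defined on $\MSbar$
by \eqref{cw} equals $c_{PV}$.
\end{enumerate}
His proof of (1) combines a spectral sequence on each fibre with Green's
vanishing theorem for Koszul cohomology. For (3) he takes $X$ smooth and
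introduces Grothendieck groups of coherent and of locally free
$2$-periodic complexes, with and without supports. By comparing these
groups he replaces $S$ with a combination of Koszul complexes, whose
localized Chern characters are known.

Later work has developed the general theory of $2$-periodic complexes.
Oh and Sreedhar \cite{OS} study Chiodo's map
$W\mapsto[H^+(W)]-[H^-(W)]$ in derived categories of factorizations.
Shoemaker \cite{Sh} proves a Riemann--Roch theorem for $2$-periodic
complexes on smooth varieties by way of topological $K$-theory. The
class $c_{PV}$ is compared with cosection localization in \cite{CLL}
and \cite{KO}.

\subsection{Our proof.}
We prove (1)--(3) over any scheme $X$ of finite type over $\CC$. Let
$\rho\colon P\to X$ be the projective completion of $\EE^0$, with
hyperplane at infinity $z=0$. The differential of $S$ is polynomial, so
it can be homogenized. The result is a complex $(T^\bullet,D)$ on $P$,
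exact off the zero section. Its restriction to the hyperplane at
infinity gives (1), from the cohomology of line bundles on projective
space.

The complex $T^\bullet$ is periodic only up to a twist:
$T^{n+2}=T^n(r)$. We make it periodic by setting, for $n$ even,
\begin{equation}\label{introW}
W^+=T^n,\qquad W^-=\{t\in T^{n+1}\mid Dt\text{ is divisible by }z^r\},
\end{equation}
with differentials $D$ and $z^{-r}D$. Then $W$ extends $S$ and is exact
at infinity. So the localized Chern character of $S$ is computed by the
\emph{ordinary} Chern characters of the two vector bundles $W^\pm$. On
the other hand, expanding sections in powers of $z$ gives
\[
[\rho_*W^+]-[\rho_*W^-]=\ke(F_\bullet,a)
\]
for $n$ large; the divisibility condition in \eqref{introW} is exactly
Chiodo's truncation. Riemann--Roch for $\rho$, which amounts to
Lagrange's interpolation formula, now gives (3).

Thus we need neither Green's theorem nor any $K$-theory of $2$-periodic
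complexes. We use only two formal properties of the localized Chern
character: it can be computed in a neighbourhood of the support, and it
refines the ordinary Chern character. We do not use its additivity, its
invariance under deformation, or its value on Koszul complexes.

\subsection{Sources.}
The statements (1)--(3) and the definition of $\ke$ are Chiodo's. Our
proof of (2) is also his, shortened by the Leibniz rule. The homotopy in
Lemma \ref{contract} is the usual one for Clifford multiplication; see
\cite[\S3.1]{PV} and \cite[\S2.2]{KO}. Complexes such as $T^\bullet$ are
the twisted periodic complexes of Burke and Walker \cite{BW}, and
homogeneous isotropic sections are studied on projective space in
\cite{KORT}. Projective completion is a classical step in proofs of
Riemann--Roch \cite[\S15.2]{Fu}. Chen, Janda, Ruan, and Sauvaget
\cite{CJRS} obtain Witten's class from a different, logarithmic,
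compactification. What we add is the modification \eqref{introW} and the
computation of its direct image, which we have not found in the
literature.

\subsection{Structure of the paper.}
Section \ref{s:not} fixes conventions. Statements (1) and (2) are proved
in Section \ref{s:euler} and applied to spin curves in Section
\ref{s:witten}. Statement (3) is proved in Section \ref{s:pv}. Section
\ref{s:comp} shows the complex $W$ in the smallest cases.

\section{Notation}\label{s:not}

\subsection{Schemes, $K$-theory, and Chow groups.}
Schemes are of finite type over $\CC$. We treat each connected component
separately, so that vector bundles have constant rank. The Grothendieck
group of vector bundles on $X$ is $K_0(X)$, and that of coherent sheaves
is $K_0'(X)$. We use the bivariant Chow groups of \cite[Ch.~17]{Fu}. In
particular, $A^*(X)=A^*(X\xrightarrow{\id}X)$, and $[f]$ is the class
given by pullback along a flat morphism $f$.

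\subsection{Projective bundles.}\label{s:proj}
Let $V$ be a vector bundle of rank $s+1\ge1$ on $X$, and let
$f\colon\PP V=\Proj\Sym V^\vee\to X$. We use three standard facts.
\begin{enumerate}
\item[(P1)] For $h\ge0$, the sheaf $\OO(h)$ has direct image
$\Sym^hV^\vee$ and no higher direct images. For $j>s$, the functor
$R^jf_*$ vanishes on coherent sheaves.
\item[(P2)] If a vector bundle on $\PP V$ has no higher direct images,
its direct image is locally free \cite[\S5]{Mu}.
\item[(P3)] Let $G$ be a vector bundle on $\PP V$. For all large $N$
there is an exact sequence
\[
0\to f^*A_s(-s)\to\cdots\to f^*A_1(-1)\to f^*A_0\to G(N)\to0,
\]
where the $A_j$ are vector bundles on $X$ and $A_0=f_*(G(N))$. This is
the canonical resolution of a regular sheaf \cite[\S8.1]{Qu}.
\end{enumerate}

\section{The $K$-theory Euler class}\label{s:euler}

Fix $m\ge1$ and put $r=m+1$. Let $\delta\colon E^0\to E^1$ be a
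homomorphism of vector bundles on $X$, with dual $d\colon F_1\to F_0$.
Put $e=\rk E^0$.

\subsection{Forms.}
Consider the supercommutative algebra
\[
L=\bigoplus\nolimits_{h,k}L^{h,k},\qquad
L^{h,k}=\Sym^hF_0\otimes\Lambda^kF_1,
\]
where $L^{h,k}$ has the parity of $k$ and is zero if $h$ or $k$ is
negative. Let $\wt d$ be the odd derivation of $L$ that is $d$ on $F_1$
and zero on $F_0$.

A homomorphism $b\colon\Sym^mE^0\otimes E^1\to\OO_X$ corresponds to a
section $a$ of $L^{m,1}$, namely the polynomial map $E^0\to F_1$ given
by $a(v)=b(v^m\otimes-)$.

\begin{defn}
The form $a$ is \emph{closed} if $\wt d(a)=0$. A closed form is
\emph{nondegenerate} if, for each closed point $x\in X$, the only vector
$v\in E^0_x$ with $\delta(v)=0$ and $a(v)=0$ is $v=0$.
\end{defn}

Nondegeneracy says that the polynomials $v\mapsto b(v^m\otimes u)$, for
$u\in E^1_x$, have no common zero on $\PP(\ker\delta_x)$. This is the
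base point freeness required in \cite{Ch}. We assume throughout that $a$
is closed and nondegenerate.

\subsection{The complexes $K_i^\bullet$.}
Let $\wt a$ be left multiplication by $a$, and let $D=\wt d+\wt a$.
We have $\wt d^{\,2}=0$ and $\wt a^2=0$, and $\wt d\,\wt a+\wt a\,\wt d$
is multiplication by $\wt d(a)=0$. Hence $D^2=0$.

For integers $n\equiv k\pmod2$, put $w(n,k)=(rn+(m-1)k)/2$. Then
\begin{equation}\label{weights}
\begin{gathered}
w(n+1,k-1)=w(n,k)+1,\qquad w(n+1,k+1)=w(n,k)+m,\\
w(n+2,k)=w(n,k)+r.
\end{gathered}
\end{equation}
For $i\ge0$, define vector bundles
\[
K_i^n=\bigoplus_{k\equiv n\ (2)}L^{w(n,k)-i,\,k}.
\]
They vanish for $n\ll0$. By \eqref{weights}, $(K_i^\bullet,D)$ is a
complex, and
\begin{equation}\label{shift}
K_{i+r}^n=K_i^{n-2},\qquad
L=\bigoplus_{i=0}^m\bigoplus_{n\in\ZZ}K_i^n .
\end{equation}

The substitution $n=p+q$, $k=q-p$ identifies $K_i^\bullet$ with the
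total complex of Chiodo's double complex $K_i^{p,q}=L^{p+mq-i,\,q-p}$.
Conventions that multiply $\wt d$ and $\wt a$ by nonzero constants
$\lambda$ and $\mu$ give isomorphic complexes: rescale $K_i^{p,q}$ by
$\lambda^p\mu^q$.

\subsection{The complex $T^\bullet$.}
Let $z$ be a variable of degree one, and set
\[
\rho\colon P=\PP(E^0\oplus\OO_X)=\Proj\bigl((\Sym F_0)[z]\bigr)\to X .
\]
The divisor $z=0$ is $P_\infty=\PP E^0$. Its complement is
$\EE^0=\Spec\Sym F_0$. We regard $X$ as a subscheme of $\EE^0\subset P$
through the zero section.

The maps $\delta$ and $a$ are homogeneous of degrees $1$ and $m$ on
$E^0$. They define sections of $\rho^*E^1(1)$ and $\rho^*F_1(m)$, which
we denote by the same letters. Nondegeneracy means that these sections
have no common zero on $P\setminus X$. Put
\[
T^n=\bigoplus_{k\equiv n\ (2)}\rho^*\Lambda^kF_1\otimes\OO_P(w(n,k)),
\qquad D=\iota_\delta+a\wedge\colon T^n\to T^{n+1},
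\]
where $\iota_\delta$ is contraction. The twists match by
\eqref{weights}. This operator is induced by the $z$-linear extension of
$D$ to $L[z]$, so $T^\bullet$ is a complex. Moreover
$T^{\bullet+2}=T^\bullet(r)$.

\begin{lem}\label{contract}
On $P\setminus X$, the sheaves $Z^n=\ker(D\colon T^n\to T^{n+1})$ are
locally free, and the sequences
\begin{equation}\label{ZTZ}
0\to Z^n\to T^n\xrightarrow{D}Z^{n+1}\to0
\end{equation}
are exact.
\end{lem}

\begin{proof}
Work near a closed point of $P\setminus X$, and trivialize $\OO_P(1)$.
If $\delta$ is nonzero at the point, choose a local section $f$ of
$\rho^*F_1$ with $\langle f,\delta\rangle=1$ and put $s=f\wedge$.
Otherwise $a$ is nonzero there; choose a local section $u$ of
$\rho^*E^1$ with $\langle a,u\rangle=1$ and put $s=\iota_u$. In both
cases $Ds+sD=\id$. So $T^\bullet$ is exact, and $Ds$ is a projector of
$T^n$ onto $Z^n$.
\end{proof}

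\begin{thm}\label{bound}
Let $0\le i\le m$ and $n\ge e+2$. Then $H^n(K_i^\bullet)=0$, and
$I_i^n=\im(K_i^{n-1}\to K_i^n)$ is locally free.
\end{thm}

\begin{proof}
For $l\ge2$ and $k\ge0$ we have $w(l,k)-i\ge r-m>0$. If $e=0$, this
gives $K_i^l=0$ for $l\ge2$, and we are done.

Suppose $e\ge1$, and let $\sigma\colon P_\infty\to X$ be the projection.
Put $G^l=Z^l(-i)|_{P_\infty}$. Restricting the sequences of vector
bundles \eqref{ZTZ}, we get exact sequences
\[
0\to G^l\to T^l(-i)|_{P_\infty}\to G^{l+1}\to0 .
\]
For $l\ge2$, by (P1), the middle term has direct image $K_i^l$ and no
higher direct images. Hence, for $l\ge e+1$ and $j\ge1$,
\[
R^j\sigma_*G^l\cong R^{j+1}\sigma_*G^{l-1}\cong\cdots\cong
R^{j+l-2}\sigma_*G^2=0,
\]
because $j+l-2>e-1$. So, for $l\ge e+1$, the sheaf $\sigma_*G^l$ is
locally free by (P2), and
$0\to\sigma_*G^l\to K_i^l\to\sigma_*G^{l+1}\to0$ is exact. The cases
$l=n-1$ and $l=n$ give $I_i^n=\sigma_*G^n=\ker(K_i^n\to K_i^{n+1})$.
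\end{proof}

\subsection{The $K$-class and the cohomology class.}
By Theorem \ref{bound}, for $0\le i\le m$ and $n\ge e+2$, the truncation
\begin{equation}\label{trunc}
\cdots\to K_i^{n-2}\to K_i^{n-1}\to I_i^n\to0
\end{equation}
is a bounded complex of vector bundles with the same cohomology as
$K_i^\bullet$.

\begin{defn}[Chiodo]\label{defke}
The \emph{$K$-theory Euler class} is
\[
\ke(F_\bullet,a)=\sum_{i=0}^m\Bigl((-1)^n[I_i^n]+
\sum_{l<n}(-1)^l[K_i^l]\Bigr)\in K_0(X),\qquad n\ge e+2 .
\]
The class $\ctop(E^\bullet,b)\in A^*(X)_\QQ$ is then given by
\eqref{cw}.
\end{defn}

The exact sequences of vector bundles
$0\to I_i^n\to K_i^n\to I_i^{n+1}\to0$ show that the choice of $n$ does
not matter. They stay exact after any base change $X'\to X$, so $\ke$
commutes with pullback.

\subsection{Invariance.}
Two forms $a$ and $a'$ are \emph{homotopic} if $a-a'=\wt d(\eta)$ for a
section $\eta$ of $L^{m-1,2}$.

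\begin{thm}\label{indep}
Let all the forms below be closed and nondegenerate.
\begin{enumerate}
\item[(i)] If $a$ and $a'$ are homotopic, then
$\ke(F_\bullet,a)=\ke(F_\bullet,a')$.
\item[(ii)] If a quasiisomorphism $f\colon F_\bullet\to F'_\bullet$
carries $a$ to $a'$, then $\ke(F_\bullet,a)=\ke(F'_\bullet,a')$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The element $\eta$ is even and nilpotent. Multiplication by $\eta$
preserves $K_i^n$, since $w(n,k+2)=w(n,k)+m-1$. By the Leibniz rule,
\[
(\wt d+\wt a')(\exp(\eta)\,t)
=\exp(\eta)\bigl(\wt d(t)+\wt d(\eta)t+a't\bigr)
=\exp(\eta)\,(\wt d+\wt a)(t).
\]
So multiplication by $\exp(\eta)$ is an isomorphism between the two
complexes $K_i^\bullet$.

(ii) The algebra homomorphism $L\to L'$ induced by $f$ gives chain maps
$K_i^\bullet\to K_i'^\bullet$. It suffices to show that they are
quasiisomorphisms, for then so are the maps between the truncations
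\eqref{trunc}, for $n$ large.

Give $L^{h,k}$ the weight $h+k$. Then $\wt d$ preserves the weight and
$\wt a$ raises it. The filtration by weight is finite on each $K_i^n$,
so we may pass to the associated graded complexes. It remains to see
that $(L,\wt d)\to(L',\wt d)$ is a quasiisomorphism in each weight.
There we have bounded complexes of vector bundles, so we may check this
on the fibre at a closed point $x$. Now $F_{\bullet,x}$ is the sum of
its homology $H_\bullet$ and of copies of $\CC\xrightarrow{\id}\CC$. The
algebra $L$ of such a copy has homology $\CC$. By the K\"unneth formula,
the homology algebra of $(L_x,\wt d)$ is $\Sym H_0\otimes\Lambda H_1$.
The same holds for $L'_x$, and $f_x$ is an isomorphism on $H_\bullet$.
\end{proof}

\section{The Witten top Chern class}\label{s:witten}

\subsection{The data attached to a family.}
Fix $r\ge2$ and nonnegative integers $g$, $n$, and
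$\boldsymbol k=(k_1,\dots,k_n)$, with $2g-2+n>0$ and $r$ dividing
$2g-2-\sum k_i$. An object of $\MSbar$ over a quasiprojective scheme $X$
includes a stable curve $\pi\colon C\to X$ with markings $s_i$, a
relatively torsion free sheaf $\mathscr L$ of rank one, and a
homomorphism
$\mathscr L^{\otimes r}\to\omega_{C/X}(-\sum k_i[s_i])$. With the trace
map, this gives a morphism
$\tau\colon\Sym^r(R\pi_*\mathscr L)\to\OO_X[-1]$ in the derived
category.

Both constructions of Witten's class start from the following facts
\cite[Prop.~4.7, Lem.~4.8, and \S5]{PV}. The pair
$(R\pi_*\mathscr L,\tau)$ is represented by a pair $(E^\bullet,b)$ as in
Section \ref{s:euler}, with $m=r-1$, whose form is closed and
nondegenerate. Any two representatives receive quasiisomorphisms from a
third two-term complex of vector bundles, on which their forms become
homotopic.

\subsection{The classes.}
By Theorem \ref{indep}, the classes $\ke(F_\bullet,a)$ and
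$\ctop(E^\bullet,b)$ depend only on the family. They commute with base
change. As in \cite{Ch}, we specify a class on $\MSbar$ by its values on
families.

\begin{defn}\label{defW}
The classes $K_W$, $c_W$, and $c_{PV}$ on $\MSbar$ take on a family the
values $\ke(F_\bullet,a)$, $\ctop(E^\bullet,b)$, and
$c_{PV}(E^\bullet,b)$, respectively.
\end{defn}

\section{Comparison with the Polishchuk--Vaintrob class}\label{s:pv}

We return to an arbitrary scheme $X$ and to the notation of Section
\ref{s:euler}.

\subsection{The localized Chern character.}
A \emph{$2$-periodic complex} $W$ of vector bundles on a scheme $Y$
consists of bundles $W^\pm$ and maps $d^\pm\colon W^\pm\to W^\mp$ whose
two composites vanish. It is \emph{strictly exact} on an open set if it
is exact there and the images of $d^\pm$ are subbundles there.

Let $\varepsilon\colon X\to Y$ be a closed embedding, and let $W$ be
strictly exact on $Y\setminus X$. Polishchuk and Vaintrob define a class
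$\ch^Y_X(W)\in A^*(X\to Y)_\QQ$. By
\cite[\S2.2 and Prop.~2.3(i),(ii)]{PV}, it satisfies
\begin{align}
\varepsilon_*\ch^Y_X(W)&=\ch(W^+)-\ch(W^-),\label{forget}\\
\ch^Y_X(W)&=\ch^U_X(W|_U)\cdot[j],\label{local}
\end{align}
where $j\colon U\to Y$ is any open subscheme containing $X$.

The complex $S$ in \eqref{cpv} is $p^*\Lambda F_1$ on $\EE^0$, graded by
parity, with differential $\iota_\delta+a\wedge$. In other words, it is
$T^\bullet|_{\EE^0}$, with $\OO_P(1)$ trivialized by $z$.

\subsection{Extension to the projective completion.}
Multiplication by $z^r$ is an injective chain map
$T^\bullet\to T^\bullet(r)=T^{\bullet+2}$. For $n$ even, define $W_n$ by
\begin{equation}\label{defWn}
W_n^+=T^n,\quad W_n^-=D^{-1}(z^rT^n)\subset T^{n+1},\qquad
d^+=D,\quad d^-=z^{-r}D .
\end{equation}
Since $D^2=0$ and $z^r$ is injective, $d^+$ takes values in $W_n^-$ and
both composites vanish. Note that $W_{n+2}=W_n(r)$.

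\begin{lem}\label{extend}
$W_n$ is a $2$-periodic complex of vector bundles on $P$. It restricts
to $S$ on $\EE^0$, and it is strictly exact on $P\setminus X$.
\end{lem}

\begin{proof}
On $\EE^0$ the section $z$ is invertible, so $W_n^-=T^{n+1}$ and
$W_n=S$. On $P\setminus X$, Lemma \ref{contract} gives
\[
\ker d^+=Z^n,\qquad \im d^+=Z^{n+1}=\ker d^- .
\]
The image of $d^-$ lies in $\ker d^+=Z^n$. It is all of $Z^n$, because
$z^rZ^n\subset Z^{n+2}=D(T^{n+1})$. Thus, on $P\setminus X$, we have
exact sequences
\[
0\to Z^n\to W_n^+\xrightarrow{d^+}Z^{n+1}\to0,\qquad
0\to Z^{n+1}\to W_n^-\xrightarrow{d^-}Z^n\to0,
\]
whose outer terms are locally free. So $W_n^-$ is locally free and $W_n$
is strictly exact there. The open sets $\EE^0$ and $P\setminus X$ cover
$P$.
\end{proof}

\begin{lem}\label{push}
For even $n\ge e+1$, the sheaves $\rho_*W_n^\pm$ are locally free, and
\[
[\rho_*W_n^+]-[\rho_*W_n^-]=\ke(F_\bullet,a)\quad\text{in }K_0(X).
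\]
\end{lem}

\begin{proof}
By (P1), $\rho_*T^l=\bigoplus_{i\ge0}z^iK_i^l$ for $l\ge0$, and $D$ acts
on each coefficient separately. A local section $\sum z^it_i$ of
$\rho_*T^{n+1}$ lies in $\rho_*W_n^-$ if and only if $\sum z^iDt_i$ is
divisible by $z^r$. This means that $Dt_i=0$ for $0\le i\le m$, or, by
Theorem \ref{bound}, that $t_i\in I_i^{n+1}$ for $0\le i\le m$. Using
$K_{i+r}^l=K_i^{l-2}$, we obtain
\begin{align*}
\rho_*W_n^+&=\bigoplus_{i=0}^m
\bigl(K_i^n\oplus K_i^{n-2}\oplus K_i^{n-4}\oplus\cdots\bigr),\\
\rho_*W_n^-&=\bigoplus_{i=0}^m
\bigl(I_i^{n+1}\oplus K_i^{n-1}\oplus K_i^{n-3}\oplus\cdots\bigr).
\end{align*}
These are the even and the odd terms of Definition \ref{defke}, with the
truncation in degree $n+1$.
\end{proof}

\subsection{Riemann--Roch for a projective bundle.}
Let $\Theta$ be the relative tangent bundle of $\rho$. The next lemma is
classical. We include a proof because $X$ may be singular.

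\begin{lem}\label{RR}
Let $G$ be a vector bundle on $P$. For all large $N$,
\[
\ch\bigl(\rho_*(G(N))\bigr)=
\rho_*\bigl(\td(\Theta)\cdot\ch(G(N))\cdot[\rho]\bigr)
\quad\text{in }A^*(X)_\QQ .
\]
\end{lem}

\begin{proof}
Put $\zeta=c_1(\OO_P(1))$. By (P3) and the projection formula, it
suffices to show that $\rho_*(\td(\Theta)\exp(-j\zeta)\cdot[\rho])$ is
$1$ for $j=0$ and $0$ for $1\le j\le e$.

Let $x_0,\dots,x_e$ be the Chern roots of $E^0\oplus\OO_X$. The Euler
sequence gives
\[
\prod_l(\zeta+x_l)=0,\qquad
\td(\Theta)=\prod_l\frac{\zeta+x_l}{1-\exp(-\zeta-x_l)} .
\]
The class $\rho_*(\zeta^s\cdot[\rho])$ is $0$ for $s<e$ and $1$ for
$s=e$. So, for a power series $g$, the class
$\rho_*(g(\zeta)\cdot[\rho])$ is the coefficient of $\zeta^e$ in the
remainder of $g$ modulo $\prod_l(\zeta+x_l)$. We may compute it with the
$x_l$ as independent variables. By Lagrange's formula it is
$\sum_lg(-x_l)/\prod_{k\ne l}(x_k-x_l)$. For
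$g=\td(\Theta)\exp(-j\zeta)$ and $u_l=\exp(x_l)$, this equals
\[
\sum_{l=0}^eu_l^{\,j}\prod_{k\ne l}\frac{u_k}{u_k-u_l}.
\]
Since $j\le e$, Lagrange's formula shows that this is the value of the
polynomial $u^j$ at $u=0$.
\end{proof}

\subsection{The identity.}
We can now prove Chiodo's comparison theorem.

\begin{thm}\label{main}
Let $X$ be a scheme of finite type over $\CC$, let $m\ge1$, and let
$(E^\bullet,b)$ be a pair whose form $a$ is closed and nondegenerate.
Then
\begin{align}
[p_*H^+(S)]-[p_*H^-(S)]&=\ke(F_\bullet,a)&&\text{in }K_0'(X),
\label{Kid}\\
c_{PV}(E^\bullet,b)&=\ctop(E^\bullet,b)&&\text{in }A^*(X)_\QQ .
\label{Aid}
\end{align}
In particular, $c_{PV}=c_W$ in $A^*(\MSbar)_\QQ$.
\end{thm}

\begin{proof}
The morphism $p$ is affine, and $p_*S=(L,D)$. By \eqref{shift}, the
sheaves $p_*H^+(S)$ and $p_*H^-(S)$ are the sums of the
$H^l(K_i^\bullet)$ over $0\le i\le m$ and over even and odd $l$,
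respectively. These are the cohomology sheaves of the bounded complexes
\eqref{trunc}, which proves \eqref{Kid}.

Take $W=W_n=W_0(rn/2)$, with $n\ge e+1$ even and so large that Lemma
\ref{RR} applies to $G=W_0^\pm$ and $N=rn/2$. The zero section
$\varepsilon\colon X\to P$ satisfies $\rho\varepsilon=\id$ and
$\varepsilon^*\Theta=E^0$. Therefore
\begin{align*}
\ch(\ke(F_\bullet,a))
&=\rho_*\bigl(\td(\Theta)\cdot(\ch W^+-\ch W^-)\cdot[\rho]\bigr)
&&\text{(Lemmas \ref{push}, \ref{RR})}\\
&=\rho_*\bigl(\td(\Theta)\cdot\varepsilon_*\ch^P_X(W)\cdot[\rho]\bigr)
&&\text{(Lemma \ref{extend}, \eqref{forget})}\\
&=\td(E^0)\cdot\ch^P_X(W)\cdot[\rho]
&&\text{(projection formula)}\\
&=\td(E^0)\cdot\ch^{\EE^0}_X(S)\cdot[p]
&&\text{(Lemma \ref{extend}, \eqref{local}).}
\end{align*}
Multiplying by $\td(E^1)/\td(E^0)$ gives \eqref{Aid}. This holds for
every family of $r$-spin curves, so $c_{PV}=c_W$ by Definition
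\ref{defW}.
\end{proof}

\begin{rem}
The proof of \eqref{Aid} treats one pair $(E^\bullet,b)$ at a time.
Together with Theorem \ref{indep}, it therefore reproves the invariance
of $c_{PV}$ under quasiisomorphisms, which is obtained in \cite{PV} by
deformation to the normal cone.
\end{rem}

\section{Computations}\label{s:comp}

\subsection{Witten's definition.}
If $E^0=0$, then $P=X$ and $W_n$ is $\Lambda F_1$ with zero
differential. Lemma \ref{push} gives
$\ke=\sum_k(-1)^k[\Lambda^kF_1]$, so \eqref{cw} is the usual top Chern
class of $E^1$.

\subsection{Rank one.}
Let $X$ be a point and $E^0=E^1=\CC$. Then $P=\PP^1$, with coordinates
$(y:z)$, and $T^0\to T^1\to T^2$ is
\[
\OO\xrightarrow{\ a\ }\OO(r-1)\xrightarrow{\ \delta\ }\OO(r).
\]
By Lemma \ref{push}, $\ke=\deg W_0^+-\deg W_0^-$. Up to scaling there
are two cases.

If $\delta=0$ and $a=y^{r-1}$, then $W_0^-=\OO(r-1)$ and $\ke=1-r$. This
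is the value of $c_W$ at the trivial $r$-spin structure on a smooth
curve of genus one, as in \cite[\S6]{Ch}.

If $\delta=y$ and $a=0$, then $W_0^-\subset\OO(r-1)$ consists of the
local sections divisible by $z^r$. So $W_0^-\cong\OO(-1)$ and $\ke=1$,
as it must be for an exact complex $E^\bullet$. The bundles $T^n$ are
the same in both cases, and it is the modification at infinity that
tells them apart.

\end{document}
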